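# A short proof of the bifurcation theorems for Lagrangian boundary value problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** G. Lu recently proved necessary conditions, sufficient conditions and a Rabinowitz alternative for bifurcation in Lagrangian systems. His theorems cover trajectories joining two submanifolds, trajectories whose endpoints are related by an isometry, generalized periodic orbits, brake orbits and focal points. We give a short, self-contained proof of all of them. Near a solution, in the $C^1$ topology, the action is strictly convex in the high-frequency variations that fix the endpoints. Minimizing over these variations reduces every boundary value problem to a function of finitely many variables with the same index, nullity and critical groups. The proof allows an arbitrary submanifold of $M\times M$ as boundary condition, and it removes the hypothesis that the two endpoints be distinct.

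## 1. Statements and previous work

### Setting

Let $\Lambda$ be a topological space. A *$C^r$ family* is a map $(\lambda,z)\mapsto F_\lambda(z)$ whose derivatives in $z$ of orders $0,\dots,r$ exist and are jointly continuous.

Let $M$ be an $n$-dimensional $C^7$ submanifold of a Euclidean space. Let $L_\lambda(t,q,v)$ be a $C^2$ family on $[0,\tau]\times TM$ with $L_{vv}$ positive definite; this is the meaning of "strictly convex" in [L1]. Let $N\subset M\times M$ be any $C^2$ submanifold without boundary. Put
$$X=\{\gamma\in C^1([0,\tau],M):(\gamma(0),\gamma(\tau))\in N\},\qquad A_\lambda(\gamma)=\int_0^\tau L_\lambda(t,\gamma,\dot\gamma)\,dt .$$
A *solution* for $\lambda$ is a critical point of $A_\lambda$ on $X$. Equivalently, it satisfies the Euler–Lagrange equation and the natural boundary condition: $(-L_v|_{t=0},L_v|_{t=\tau})$ annihilates $TN$.

We show in §3 that the $C^1$ and $C^2$ topologies agree on the set of pairs $(\lambda,\text{solution})$. Convergence and neighbourhoods below may therefore be read in either topology.

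Fix a continuous branch of solutions $\lambda\mapsto\gamma_\lambda\in X$. Let $m(\lambda)$ and $\nu(\lambda)$ be the Morse index and nullity of $\gamma_\lambda$, and let $J(\lambda)=[m(\lambda),m(\lambda)+\nu(\lambda)]$.

The critical groups of a function $F$ at an isolated critical point $z$ are the singular homology groups
$$C_*(F,z)=H_*\big(\{F\le F(z)\},\{F\le F(z)\}\setminus\{z\}\big),$$
with coefficients in an abelian group. By excision they can be computed in any neighbourhood of $z$. Write $C_*(\lambda)=C_*(A_\lambda,\gamma_\lambda)$.

Call $\lambda^-,\lambda^+$ *separated* if one of the following holds.

- **(S1)** One of $\gamma_{\lambda^\pm}$ is not an isolated solution, or both are isolated and $C_q(\lambda^-)\not\cong C_q(\lambda^+)$ for some $q$ and some coefficients.
- **(S2)** $J(\lambda^-)\cap J(\lambda^+)=\emptyset$, and one of $\gamma_{\lambda^\pm}$ is not isolated or has a nonzero critical group for some coefficients.
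- **(S3)** $J(\lambda^-)\cap J(\lambda^+)=\emptyset$, and $\nu(\lambda^-)=0$ or $\nu(\lambda^+)=0$.

We say that *bifurcation occurs at $\mu$ within $\Lambda'\subset\Lambda$* if there are $\lambda_j\in\Lambda'$ and solutions $\gamma^j\ne\gamma_{\lambda_j}$ for $\lambda_j$ with $(\lambda_j,\gamma^j)\to(\mu,\gamma_\mu)$.

### The theorems

**Theorem A.**

(a) *If $\nu(\mu)=0$, then the only solutions near $(\mu,\gamma_\mu)$ in $\Lambda\times X$ are the $(\lambda,\gamma_\lambda)$.*

(b) *If $\lambda_j^\pm\to\mu$ and each pair $\lambda_j^-,\lambda_j^+$ is separated, then bifurcation occurs at $\mu$ within $\{\mu\}\cup\{\lambda_j^\pm:j\ge1\}$.*

(c) *If the endpoints of a path $\alpha:[0,1]\to\Lambda$ are separated, then bifurcation occurs within $\alpha([0,1])$ at some $\mu\in\alpha([0,1])$. By (a), $\mu$ is not an endpoint of nullity zero.*

(d) *Let $\mu$ be an interior point of a real interval $\Lambda$, with $\nu(\mu)>0$. Suppose that for $\lambda\neq\mu$ near $\mu$ we have $\nu(\lambda)=0$, with $m(\lambda)=m(\mu)$ on one side of $\mu$ and $m(\lambda)=m(\mu)+\nu(\mu)$ on the other. Then one of the following holds.*

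- (i) *$\gamma_\mu$ is not an isolated solution for $\mu$.*
- (ii) *Every $\lambda\ne\mu$ near $\mu$ has a solution $\beta_\lambda\neq\gamma_\lambda$, and $\beta_\lambda\to\gamma_\mu$ as $\lambda\to\mu$.*
- (iii) *For each neighbourhood $\mathcal W$ of $\gamma_\mu$, every $\lambda\ne\mu$ in some one-sided neighbourhood of $\mu$ has two distinct solutions in $\mathcal W\setminus\{\gamma_\lambda\}$. If $\nu(\mu)>1$ and $\lambda$ has only finitely many solutions in $\mathcal W$, the two can be chosen with different actions.*

**Theorem B.** *Let $L_\lambda$ be defined for all $t\in\mathbb R$. Theorem A remains true when $X$ is replaced by either of the following spaces of $C^1$ curves $\mathbb R\to M$, with critical groups computed in that space.*

- *Generalized periodic curves: $\gamma(t+\tau)=\mathbb I\gamma(t)$, where $\mathbb I$ is a $C^7$ isometry of a Riemannian metric on $M$ and $L_\lambda(t+\tau,\mathbb Iq,d\mathbb I\,v)=L_\lambda(t,q,v)$.*
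- *Brake curves: $\gamma(-t)=\gamma(t)=\gamma(t+\tau)$, where $L_\lambda(-t,q,-v)=L_\lambda(t,q,v)=L_\lambda(t+\tau,q,v)$.*

Here, as in [L1], index and nullity are those of the second variation on the $W^{1,2}$ completion of the tangent space.

For the last theorem, let $L$ be a single $C^3$ Lagrangian with $L_{vv}>0$, and let $S_0\subset M$ be a submanifold. Let $\gamma:[0,\tau]\to M$ solve the Euler–Lagrange equation, with $\gamma(0)\in S_0$ and $L_v|_{t=0}$ vanishing on $T_{\gamma(0)}S_0$. For $s\in(0,\tau]$, the curve $\gamma_s=\gamma|_{[0,s]}$ is critical for the action on curves $[0,s]\to M$ from $S_0$ to $\gamma(s)$. Call $s$ *focal* if the nullity $\nu(s)$ of $\gamma_s$ is positive.

**Theorem C.** *There are finitely many focal instants, and bifurcation from the branch $\gamma_s$ can occur only at them. At each focal $\mu<\tau$ bifurcation does occur, and one of (i)–(iii) holds, with solutions of class $C^3$.*

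In Theorem C a solution for $s$ is compared with $\gamma_s$ in the $C^1$ or $C^2$ norm on $[0,s]$, and $\mathcal W$ is the $\epsilon$-ball about $\gamma_s$ for a given $\epsilon>0$.

### What was known

These statements contain the main theorems of Lu [L1], as follows.

| Here | In [L1] |
|---|---|
| Theorem A, $N=S_0\times S_1$ | Theorems 1.4–1.6 |
| Theorem A, $N=\operatorname{graph}\mathbb I$ | Theorems 1.13–1.15 |
| Theorem B | Theorems 1.17–1.19 and 1.22–1.24 |
| Theorem C | Theorem 1.9 |

The alternative (d) originates with Rabinowitz [R]. It was extended by Ioffe–Schwartzman, Canino and Corvellec–Hantoute. The clause on different critical values is due to Lu [L3], where this history is given.

Bifurcation from a change of index is known for continuous families of $C^2$ functionals of Fredholm type on a Hilbert space [PW]; for geodesics see [PPT]. The Hilbert space theorem does not apply directly here, because the action is in general not $C^2$ on $W^{1,2}$ [AS].

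The only proof of the full statements that I know is Lu's. It adapts charts to each boundary condition and modifies the Lagrangian to have quadratic growth. It then proves operator and regularity estimates relating $W^{1,2}$ to $C^1$. Finally it invokes abstract bifurcation theorems based on parameterized splitting theorems for functionals that are not $C^2$ (see [L2, L3]), a comparison theorem for critical groups in the two topologies, and Duistermaat's index theorem.

### What is new

The proof below uses none of that machinery. It stays in $C^1$ and needs no growth modification of $L$. The boundary condition enters only through finitely many coordinates. Critical groups are compared by a straight-line homotopy. The two solutions in (iii) come from the fact that a sphere about $0$ cannot be contracted in $\mathbb R^d\setminus\{0\}$. This replaces the Morse relations and the mountain-pass theory used in [L3].

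Theorem A is also more general than the results of [L1]. The submanifold $N$ is arbitrary, and we do not need the condition $\gamma_\mu(0)\ne\gamma_\mu(\tau)$, which [L1] imposes when $S_0$ and $S_1$ have positive dimension.

The underlying ideas are classical. Convex reduction goes back to Amann [A] and Castro–Lazer [CL]. It is applied to mechanical Lagrangians with fixed endpoints in [CDS], and to critical groups of quasilinear functionals in [CV]. Lemma 3 is finite-dimensional Gromoll–Meyer theory [GM], and the index argument in §7 follows Morse and Smale [S].

We prove what we need of all these. We take for granted only the implicit function theorem, the Fredholm alternative, and basic facts about ODEs, the calculus of variations and singular homology.

## 2. Convex reduction

**Lemma 1.** *Let $Y$ be a Banach space with a continuous inner product $\langle\cdot,\cdot\rangle$, not necessarily complete. Let $F_\lambda(e,y)$ be a $C^2$ family near $0\in\mathbb R^k\times Y$, with $F_\lambda(0)=0$ and $F_\lambda'(0)=0$. Assume that near $(\mu,0)$:*

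1. *$\partial_y^2F_\lambda[y,y]>0$ for all $y\ne0$;*
2. *$\partial_yF_\lambda=\langle G_\lambda,\cdot\rangle$ for a $Y$-valued $C^1$ family $G_\lambda$, and $\partial_yG_\mu(0)$ is invertible.*

*Then there are small balls $U\subset\mathbb R^k$ and $V\subset Y$ about $0$ with the following properties, for $\lambda$ near $\mu$. For $e\in U$, the function $F_\lambda(e,\cdot)$ has exactly one critical point $h_\lambda(e)$ in $V$, and this is its strict minimum. The maps $h_\lambda$ form a $C^1$ family with $h_\lambda(0)=0$, and $f_\lambda(e)=F_\lambda(e,h_\lambda(e))$ is a $C^2$ family. The map $e\mapsto(e,h_\lambda(e))$ is a bijection between the critical points of $f_\lambda$ and those of $F_\lambda$ in $U\times V$. At $0$, the two functions have the same index, nullity and critical groups.*

**Proof.** Apply the implicit function theorem to $G_\lambda(e,y)=0$. It is valid for a topological parameter, since $y\mapsto y-\partial_yG_\mu(0)^{-1}G_\lambda(e,y)$ is a uniform contraction. It gives the unique zero $h_\lambda(e)$, with $h_\lambda'=-(\partial_yG_\lambda)^{-1}\partial_eG_\lambda$. By hypothesis 1, $F_\lambda(e,\cdot)$ is strictly convex on $V$, so this zero is its strict minimum.

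The identity $f_\lambda'(e)=\partial_eF_\lambda(e,h_\lambda(e))$ shows that $f_\lambda$ is a $C^2$ family and gives the bijection.

Differentiating $\partial_yF_\lambda(e,h_\lambda(e))=0$ shows that the graph of $h'_\lambda(0)$ is $F_\lambda''(0)$-orthogonal to $Y$. Thus $F''_\lambda(0)$ is the direct sum of $f''_\lambda(0)$ and a positive form. Hence index and nullity agree.

By convexity, the homotopy $(e,y)\mapsto(e,(1-s)y+sh_\lambda(e))$ deforms $\{F_\lambda\le0\}$ within itself onto the graph of $h_\lambda$ over $\{f_\lambda\le0\}$. The origin is the only point of $\{F_\lambda\le0\}$ with $e=0$, so the homotopy preserves its complement. Hence the critical groups agree. ∎

If $Y$ is finite-dimensional, both hypotheses follow from $\partial_y^2F_\mu(0)>0$.

## 3. Reduction of the action

Fix $\mu$ and rescale time so that $\tau=\pi$. Take a $C^7$ curve $\bar\gamma$ uniformly close to $\gamma_\mu$, and a parallel orthonormal frame $E_i$ along it. Put
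$$\phi(t,x)=\exp_{\bar\gamma(t)}\sum x_iE_i(t).$$
This map is at least $C^3$, so the substitution $\gamma(t)=\phi(t,x(t))$ preserves our hypotheses on $L$ and $N$. We may therefore assume that $M$ is open in $\mathbb R^n$. Write $x_\lambda$ for the branch and $\|\cdot\|$ for the $L^2$ norm.

**Regularity.** For $y$ vanishing at both endpoints,
$$A_\lambda'(x)y=\int_0^\pi p_\lambda(x)\cdot\dot y\,dt,\qquad p_\lambda(x)(t)=L_v(t,x,\dot x)-\int_0^tL_q(s,x,\dot x)\,ds. \tag{1}$$
By compactness of $[0,\pi]$, $A_\lambda$ is a $C^2$ family on $C^1$, and $p_\lambda$ is a $C^1$ family of maps from $C^1$ to $C^0$.

At a solution, $p_\lambda(x)$ is constant by the du Bois-Reymond lemma. Since $L_{vv}$ is invertible, the implicit function theorem gives $x\in C^2$, and
$$\ddot x=L_{vv}^{-1}(L_q-L_{vt}-L_{vq}\dot x). \tag{2}$$
The right side is continuous in $(\lambda,t,x,\dot x)$. So the $C^1$ and $C^2$ topologies agree on solutions.

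Similarly, if $\xi\in W^{1,2}$ is in the kernel of the second variation, then $(\xi,L_{vv}\dot\xi+L_{vq}\xi)$ solves a linear first-order system with continuous coefficients. Hence $\xi$ is $C^1$, and it vanishes identically if it vanishes on an interval. Together with density, this shows that index and nullity are the same on $C^1$ and on $W^{1,2}$.

**A chart for $X$.** There are constants $c,C>0$ such that, for $(\lambda,x)$ near $(\mu,x_\mu)$ in $\Lambda\times C^1$,
$$A_\lambda''(x)[y,y]=\int_0^\pi\big(L_{vv}\dot y\cdot\dot y+2L_{vq}y\cdot\dot y+L_{qq}y\cdot y\big)\,dt\ \ge\ 2c\|\dot y\|^2-C\|y\|^2 .$$
Choose an integer $\ell\ge1$ with $c\ell^2\ge C$, and put
$$S=\operatorname{span}\{b\sin jt: b\in\mathbb R^n,\ 1\le j\le\ell\},\qquad Y=\{y\in C^1: y(0)=y(\pi)=0,\ y\perp S\text{ in }L^2\}.$$
Give $Y$ the $C^1$ norm and the inner product $\langle y_1,y_2\rangle=\int\dot y_1\cdot\dot y_2$. By Parseval's identity, $\|\dot y\|\ge\ell\|y\|$ on $Y$. Therefore
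$$A''_\lambda(x)[y,y]\ge c\|\dot y\|^2\qquad(y\in Y). \tag{3}$$

Let $a$ be a $C^2$ coordinate on $N$ near the pair of endpoints of $x_\mu$. Let $l_a$ be the affine path in $\mathbb R^n$ whose pair of endpoints has coordinate $a$. Every $x\in X$ near $x_\mu$ is uniquely of the form
$$\Phi(e,y)=l_a+u+y,\qquad e=(a,u)\in\mathbb R^{\dim N}\times S=\mathbb R^k,\quad y\in Y,$$
and $\Phi$ is a $C^2$ chart. Put $z_\lambda=\Phi^{-1}(x_\lambda)$ and
$$F_\lambda(z)=A_\lambda(\Phi(z_\lambda+z))-A_\lambda(x_\lambda).$$

**Proposition 2.** *The family $F_\lambda$ satisfies the hypotheses of Lemma 1.*

**Proof.** Hypothesis 1 is (3).

For hypothesis 2, note that integration by parts shows that $y\mapsto w=\dot y$ identifies $Y$ with
$$Z=\Big\{w\in C^0([0,\pi],\mathbb R^n):\int_0^\pi w\cos jt\,dt=0\ \text{ for }0\le j\le\ell\Big\}.$$
Let $\Pi:C^0\to Z$ be the $L^2$-orthogonal projection. It is bounded on $C^0$, and $1-\Pi$ has finite rank. By (1) we may take $G_\lambda(z)=\Pi\,p_\lambda(\Phi(z_\lambda+z))$, which is a $C^1$ family.

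The derivative $T=\partial_yG_\mu(0):Z\to Z$ is
$$Tw=\Pi(L_{vv}w)+\Pi\Big(L_{vq}y-\int_0^t(L_{qq}y+L_{qv}w)\,ds\Big),$$
with coefficients evaluated along $x_\mu$. The second term is compact by the Arzelà–Ascoli theorem. So the operator $T\Pi+(1-\Pi)$ on $C^0$ is a compact perturbation of multiplication by $L_{vv}$, which is invertible. This operator is injective, because $T$ is injective by (3). By the Fredholm alternative it is invertible, and hence so is $T$. ∎

Thus, near $(\mu,\gamma_\mu)$, solutions correspond homeomorphically to critical points of a $C^2$ family $f_\lambda$ on a ball in $\mathbb R^k$. The branch corresponds to $0$, and $f_\lambda(0)=0$. The correspondence preserves differences of action for fixed $\lambda$, as well as $m(\lambda)$, $\nu(\lambda)$ and $C_*(\lambda)$.

## 4. Two lemmas in finite dimensions

Write $B_r$ for the open ball of radius $r$ about $0$.

**Lemma 3.** *Let $f$ be $C^2$ near $\bar B_r\subset\mathbb R^k$, with $f(0)=0$. Suppose that $0$ is its only critical point in $\bar B_r$, with index $m$ and nullity $\nu$.*

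1. *If $\{f<0\}\cup\{0\}\subset\Theta\subset\{f\le0\}$, then $H_*(\Theta,\Theta\setminus\{0\})\cong C_*(f,0)$.*
2. *If $C_0(f,0)\neq0$, then $0$ is a strict local minimum.*
3. *If $g$ satisfies the same hypotheses, with any index and nullity, and is sufficiently $C^1$-close to $f$ on $\bar B_r$, then $C_*(g,0)\cong C_*(f,0)$ for all coefficients.*
4. *With integer coefficients, $C_q(f,0)=0$ for $q\notin[m,m+\nu]$. If $\nu=0$, then $C_m(f,0)=\mathbb Z$.*

**Proof.** For $0<\sigma\le r$, along a gradient arc joining $B_{\sigma/2}$ to $\partial B_\sigma$ the value of $f$ changes by at least
$$\delta(\sigma)=\tfrac\sigma2\min_{\sigma/2\le|x|\le\sigma}|\nabla f(x)|>0. \tag{4}$$
Let $\varepsilon=\delta(r/2)/3$, and choose $\rho<r/4$ with $|f|<\varepsilon$ on $\bar B_\rho$. Take a smooth function $\theta\ge0$ that is positive exactly on $\Omega=B_r\cap\{|f|<2\varepsilon\}$. Let $\eta_t$ be the complete flow of $-\theta\nabla f$, and put
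$$W=\bigcup_{t\in\mathbb R}\eta_t(B_\rho).$$
This set is open, connected and invariant. By (4) it lies in $B_{r/2}$. Limit points of orbits are zeros of the vector field. So along each forward orbit in $W$, either the point tends to $0$ or $f$ tends to $-2\varepsilon$.

From now on all sets are intersected with $W$. Put $\Sigma=\{f<0\}$.

*Part 1.* The forward flow preserves $\Theta$ and $\Theta\setminus\{0\}$, and $\eta_1$ maps $\{f\le0\}$ into $\Sigma\cup\{0\}$. So the inclusion of $(\Theta,\Theta\setminus\{0\})$ in $(\{f\le0\},\{f\le0\}\setminus\{0\})$ is a homotopy equivalence.

*A formula for $C_*$.* We claim that $W$ deformation retracts onto $\{f\le0\}$. Let $t(x)\in[0,\infty]$ be the first time at which the orbit of $x$ lies in $\{f\le0\}$. If $t(x)=\infty$, the orbit tends to $0$, and we set $\eta_\infty x=0$. The deformation is
$$(s,x)\mapsto\eta_{\min(s,t(x))}x,\qquad s\in[0,\infty].$$
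Since $f$ strictly decreases along nonconstant orbits, $t(x)$ is continuous for $x\ne0$. This gives continuity of the deformation except where its value is $0$. There it follows from (4): an orbit that enters $B_{\sigma/2}\cap\{f<\delta(\sigma)\}$ stays in $B_\sigma$ until it is stopped.

By the claim and the proof of part 1, the inclusion $\Sigma\cup\{0\}\subset W$ is a homotopy equivalence. Also, the flow carries each compact subset of $\Sigma$ into the forward-invariant set $\{f<-\varepsilon\}$ in finite time. So inclusions induce isomorphisms
$$C_*(f,0)\cong H_*(\Sigma\cup\{0\},\Sigma)\cong H_*(W,\Sigma)\cong H_*(W,\{f<-\varepsilon\}). \tag{5}$$

*Part 2.* Since $W$ is connected, $H_0(W,\Sigma)\ne0$ forces $\Sigma=\emptyset$. So $0$ is a minimum in $W$. It is strict because there is no other critical point.

*Part 3.* Put $\tilde f=f+\chi(g-f)$, where $\chi$ is a fixed cutoff with compact support in $B_\rho$ and $\chi=1$ near $0$. If $g$ is $C^1$-close to $f$, then $0$ is the only critical point of $\tilde f$, and $|\tilde f|<\varepsilon$ on $\bar B_\rho$. So we may use the same $\varepsilon,\rho,\Omega,\theta$ for $\tilde f$.

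The two vector fields agree outside a compact subset of $B_\rho$, so they give the same $W$. Also $\{\tilde f<-\varepsilon\}=\{f<-\varepsilon\}$. By (5), $C_*(f,0)\cong C_*(\tilde f,0)\cong C_*(g,0)$.

*Part 4.* Remove the positive directions of the Hessian by Lemma 1, so that $k=m+\nu$. If $\nu=0$, then $0$ is a strict local maximum, and $C_*(f,0)=H_*(\mathbb R^m,\mathbb R^m\setminus\{0\})$.

In general, write points as $(u,e)\in\mathbb R^m\times\mathbb R^\nu$, with $\partial_u^2f(0)<0$. Apply Lemma 1 to $-f$ and translate each fibre so that the strictly concave function $f(\cdot,e)$ is maximal at $u=0$. In these coordinates choose a neighbourhood $D=B\times B'\subset W$ of $0$, with $B$ a closed ball, $B'$ an open ball, and $f<0$ on $\partial B\times B'$.

By excision, the middle isomorphism in (5) factors through $H_*(D,D\cap\Sigma)$. It suffices to show that this group vanishes in degrees outside $[m,m+\nu]$.

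Let $D'=(B\setminus\{0\})\times B'$ and $O=\{e\in B':f(0,e)<0\}$. Both $D'$ and $D'\cap\Sigma$ deform radially onto $\partial B\times B'$, so $H_*(D',D'\cap\Sigma)=0$. Excision and the Künneth formula give
$$H_q(D,D\cap\Sigma)\cong H_q\big(D,D'\cup(D\cap\Sigma)\big)=H_q\big((B,B\setminus\{0\})\times(B',O)\big)\cong H_{q-m}(B',O).$$
The last group vanishes for $q<m$. It also vanishes for $q>m+\nu$, because an open subset of $\mathbb R^\nu$ has no reduced homology in degrees $\ge\nu$ [H, Proposition 3.29]. ∎

**Lemma 4.** *Let $g$ be $C^2$ near a closed ball $\bar B\subset\mathbb R^d$ centred at $0$, with $d\ge1$. Suppose that $g(0)=0$ is a strict local maximum and that $g>0$ on $\partial B$. Then $g$ has at least two nonzero critical points in $B$. If $d\ge2$ and there are only finitely many, two of them have different values.*

**Proof.** Each component of $B\cap\{g<0\}$ has compact closure in $B$, and $g=0$ on its boundary. So each component contains a local minimum. If $d=1$ there are at least two components, and we are done.

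Let $d\ge2$. It suffices to rule out that the nonzero critical points are finite in number and all have the same value. That value would be $\min g$, so all of them would be strict local minima.

Let $O$ be the component containing a punctured neighbourhood of $0$. The forward flow of $-\nabla g$ preserves $O$, and each orbit converges to one of these minima. Their basins are open and disjoint, and $O$ is connected. Hence all orbits in $O$ converge to one point $p\neq0$.

By compactness, the flow carries a small sphere about $0$, within $O\subset\mathbb R^d\setminus\{0\}$, into a ball about $p$ that misses $0$. But that sphere is not contractible in $\mathbb R^d\setminus\{0\}$. ∎

## 5. Proof of Theorem A

Near each parameter we use the family $f_\lambda$ of §3.

**(a)** The matrix $f_\mu''(0)$ is invertible. By the implicit function theorem, $0$ is the only zero of $\nabla f_\lambda$ in a fixed ball, for all $\lambda$ near $\mu$.

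**(b) and (c).** First, each of (S2) and (S3) implies (S1). Indeed, suppose both solutions are isolated. One of them has a nonzero integral critical group, by the universal coefficient theorem in case (S2) and by Lemma 3(4) in case (S3). By Lemma 3(4), the degree of this group lies in the interval $J$ of that solution. The other solution's group therefore vanishes in that degree.

Next, let $\lambda_j\to\mu$, and suppose that bifurcation does not occur at $\mu$ within $\{\mu,\lambda_1,\lambda_2,\dots\}$. Then there is a closed ball in which $0$ is the only critical point of $f_\mu$, and of $f_{\lambda_j}$ for large $j$. On this ball $f_{\lambda_j}\to f_\mu$ in $C^1$. By Lemma 3(3), for large $j$ and all coefficients,
$$\gamma_\mu\text{ and }\gamma_{\lambda_j}\text{ are isolated, and }C_*(\lambda_j)\cong C_*(\mu). \tag{6}$$

If (b) failed, then (6) applied to both sequences would contradict (S1).

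If (c) failed, then by (6) every $\gamma_{\alpha(s)}$ would be isolated, and the isomorphism type of $C_*(\alpha(s))$ would be locally constant in $s$. It would then be constant on $[0,1]$, contradicting (S1).

**(d)** Remove the positive directions of $f_\mu''(0)$ by Lemma 1. Then remove the negative directions by applying Lemma 1 to the negative of the resulting family, and change the sign back. This gives a $C^2$ family $g_\lambda$ near $0\in\mathbb R^d$, $d=\nu(\mu)$, whose critical points and values correspond to those of $f_\lambda$.

At $0$, the function $g_\lambda$ has nullity $\nu(\lambda)$ and index $m(\lambda)-m(\mu)$. So $0$ is a strict local minimum for $\lambda$ on one side of $\mu$, and a strict local maximum on the other side.

Suppose that (i) and (ii) fail. Failure of (ii) means that the distance from $0$ to the set of nonzero critical points of $g_\lambda$ does not tend to $0$ as $\lambda\to\mu$. So there are $r>0$ and $\lambda_j\to\mu$, all on one side of $\mu$, such that $0$ is the only critical point in $\bar B_r$ of $g_\mu$ and of every $g_{\lambda_j}$.

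Replacing $g$ by $-g$ if necessary, assume that this is the side on which $0$ is a minimum. Then $C_0(g_{\lambda_j},0)=\mathbb Z$. By parts 3 and 2 of Lemma 3, $0$ is a strict local minimum of $g_\mu$.

Given $\mathcal W$, choose a ball $B$ about $0$ so small that $g_\mu>0$ on $\partial B$ and that, for $\lambda$ near $\mu$, critical points in $B$ correspond to solutions in $\mathcal W$. For $\lambda$ near $\mu$ we still have $g_\lambda>0$ on $\partial B$. On the side where $0$ is a maximum, Lemma 4 gives (iii). ∎

## 6. Proof of Theorem B

Restriction identifies each of the two spaces with a subset $X_0$ of a space $X$ covered by Theorem A.

*Periodic curves.* Take $N=\operatorname{graph}\mathbb I$. Then $X_0$ is defined by $\dot\gamma(\tau)=d\mathbb I\,\dot\gamma(0)$. By the invariance of $L$, the natural boundary condition reads
$$L_v(\tau,\gamma(\tau),\dot\gamma(\tau))=L_v(\tau,\gamma(\tau),d\mathbb I\,\dot\gamma(0)).$$
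Since $L_v$ is injective in $v$, this is the condition defining $X_0$.

*Brake curves.* Restrict to $[0,\tau/2]$, which halves the action, and take $N=M\times M$. Then $X_0$ is defined by $\dot\gamma(0)=\dot\gamma(\tau/2)=0$. At these two times $L$ is even in $v$. So the natural boundary condition $L_v=0$ is again the condition defining $X_0$.

In both cases the solutions in $X$ are therefore exactly the restrictions of the periodic or brake solutions. The endpoint derivatives of a vector field can be altered arbitrarily by a $W^{1,2}$-small change that fixes its endpoint values. So the tangent spaces of $X_0$ and $X$ have the same $W^{1,2}$ completion, and index and nullity agree. It remains to compare critical groups.

**Lemma 5.** *At an isolated solution, the action has the same critical groups on $X_0$ as on $X$.*

**Proof.** Use the reduction of §3 at this solution, and drop $\lambda$. In the chart $\phi$, membership in $X_0$ means that $(\dot x(0),\dot x(\pi))$ lies in an affine subspace of $\mathbb R^{2n}$ that depends continuously on the endpoints. Thus $X_0$ meets each fibre $\{e\}\times V$ in a convex set.

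Let $v(e)\in\mathbb R^{2n}$ be the shortest vector that, added to the endpoint velocities of the path with coordinates $(e,h(e))$, puts them in this subspace. Then $v$ is continuous and $v(0)=0$. The projection $(e,y)\mapsto e$ maps $X_0\cap\{F\le0\}$ into
$$\Theta=\{f<0\}\cup\{f=0,\ v=0\}.$$
We construct a continuous section of this projection.

Let $\Pi':C^0\to Z$ be the projection along the span of the functions $b\sin t\cos jt$, with $b\in\mathbb R^n$ and $0\le j\le\ell$. It exists because the matrix $\big(\int_0^\pi\sin t\cos it\cos jt\,dt\big)_{i,j}$ is positive definite. It preserves endpoint values, and it is bounded in both the $C^0$ and the $L^2$ norm.

For $0<\delta\le\pi$ and $v=(v_0,v_1)$, define $y_{\delta,v}\in Y$ by
$$\dot y_{\delta,v}=\Pi'\Big[\big(1-\tfrac t\delta\big)_+v_0+\big(1-\tfrac{\pi-t}\delta\big)_+v_1\Big].$$
It depends continuously on $(\delta,v)$, has endpoint velocities $v$, and satisfies
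$$\|y_{\delta,v}\|_{C^1}\le C|v|,\qquad\|\dot y_{\delta,v}\|^2\le C\delta|v|^2 .$$
For $e\in\Theta$ near $0$, put $\sigma(e)=h(e)+y_{-f(e),v(e)}$ if $f(e)<0$, and $\sigma(e)=h(e)$ otherwise. Then $(e,\sigma(e))\in X_0$. By the first bound, $\sigma$ is continuous and takes values in $V$.

We have $\partial_yF(e,h(e))=0$ and $\partial_y^2F[y,y]\le C\|\dot y\|^2$. So Taylor's formula and the second bound give, for $e\in\Theta$ near $0$,
$$F(e,\sigma(e))\le f(e)\big(1-C'|v(e)|^2\big)\le0 .$$

After shrinking $U$, the straight-line homotopy in the fibres deforms $X_0\cap\{F\le0\}$ onto the graph of $\sigma$. As in Lemma 1, it preserves the complement of the origin. So the critical groups on $X_0$ are $H_*(\Theta,\Theta\setminus\{0\})$. By Lemma 3(1) and Lemma 1, these are the critical groups on $X$. ∎

Theorem B now follows from Theorem A. ∎

## 7. Proof of Theorem C

By (2), solutions of the Euler–Lagrange equation are $C^3$. We can therefore translate the chart $\phi$ so that $\gamma$ becomes the zero curve, and the Lagrangian remains $C^2$. Rescale $[0,s]$ to $[0,1]$. We are then in the setting of Theorem A, with
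$$\Lambda=(0,\tau],\qquad L_s(t,q,v)=sL(st,q,v/s),\qquad N=S_0\times\{0\}.$$
For $s$ near a given $\mu>0$, rescaling changes the $C^1$ and $C^2$ norms by bounded factors. By Theorem A(a), bifurcation occurs only at focal instants.

We claim that
$$m(s)+\nu(s)\le m(s')\qquad\text{for }s<s'. \tag{7}$$
In unscaled time, the second variation $Q_s$ is an integral over $[0,s]$ plus a boundary term at $t=0$. Neither the integrand nor the boundary term depends on $s$.

Take the sum of $\ker Q_s$ and a maximal negative subspace, and extend its elements by zero to $[0,s']$. This gives a space $E$ of admissible $W^{1,2}$ fields, of dimension $m(s)+\nu(s)$, on which $Q_{s'}\le0$.

Let $T$ be the bounded self-adjoint operator representing $Q_{s'}$. It is injective on $E$, because a kernel element that vanishes on $[s,s']$ is zero (§3). For $0<\epsilon\le\|T\|^{-1}$ and $0\ne\xi\in E$,
$$Q_{s'}(\xi-\epsilon T\xi)\le Q_{s'}(\xi)-\epsilon\|T\xi\|_{W^{1,2}}^2<0 .$$
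So $(1-\epsilon T)E$ is a negative subspace of dimension $\dim E$. This proves (7).

By (7), $\sum_{s<\tau}\nu(s)\le m(\tau)<\infty$. So there are finitely many focal instants.

The matrices $f_s''(0)$ of §3 depend continuously on $s$. Hence, for $s$ near $\mu$,
$$m(\mu)\le m(s)\le m(s)+\nu(s)\le m(\mu)+\nu(\mu).$$
Combining this with (7), for $s\ne\mu$ near $\mu$ we get $\nu(s)=0$ and
$$m(s)=\begin{cases}m(\mu),&s<\mu,\\ m(\mu)+\nu(\mu),&s>\mu.\end{cases}$$
At a focal $\mu<\tau$, Theorem A(d) therefore applies. Each of its three alternatives implies bifurcation at $\mu$. ∎
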